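\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[scale=0.75]{geometry}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathcal F}
\newcommand{\HH}{\mathcal H}
\newcommand{\Bb}{\mathcal B_b}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\toP}{\overset{\PP}{\longrightarrow}}
\newcommand{\tod}{\overset{d}{\Longrightarrow}}
\title{Central limit theorem for particle filters with stratified resampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a central limit theorem for the particle filter with stratified resampling, after any number of selections and mutations. The potentials are only assumed to be nonnegative with finite positive mean, and the mutation kernels are arbitrary. The theorem applies to every integrable test function whose asymptotic variance, given by a recursive formula, is finite. We show that this happens exactly when the asymptotic variance for multinomial resampling is finite. Flenghi and Jourdain had treated a single selection of independent particles, with bounded weights whose law has an absolutely continuous component, and had stated two conjectures about the later steps. We prove the first one, and we prove that the second one holds if and only if the potential is not almost everywhere constant. The main point is that the randomness of the total weight is enough to equidistribute the cumulative weights modulo one, even when the weights are lattice valued.
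\end{abstract}

\section{Introduction}

Particle filters approximate a sequence of probability measures, such as the conditional laws of a hidden signal given noisy observations, by the empirical measures of $M$ interacting particles (see \cite{DM} and \cite{CP} for general accounts). At each step the particles are weighted by a potential function, resampled according to these weights, and moved by a Markov kernel. Resampling, brought into filtering by Gordon et al.\ \cite{GSS}, prevents a few particles from carrying all the weight. It also adds noise, and a central limit theorem is the usual way to measure how much.

Multinomial resampling draws the $M$ new particles independently from the weighted empirical measure. Residual resampling first assigns the integer parts of the expected offspring numbers. Stratified resampling \cite{Kit} lays the weights end to end on $[0,M]$ and draws one uniform point in each unit interval, independently. Systematic resampling \cite{CCF} uses the same uniform variable for all these intervals. The outcome of the last two schemes depends on the order of the particles. Moreover the copies of a particle are stored next to each other, so that the population is no longer exchangeable after the first selection.

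Central limit theorems are classical for multinomial resampling \cite{DG,DM,Cho,Kun,DoM}, and are also available for residual resampling \cite{Cho,DCM,DoM}. For stratified resampling, Douc et al.\ \cite{DCM} showed that the conditional variance is at most the multinomial one. Gerber et al.\ \cite{GCW} proved consistency. They also obtained a central limit theorem for the variant in which the particles are sorted along the Hilbert curve before each selection, where the resampling noise disappears in the limit. Webber \cite{Web} gave a law of large numbers and upper bounds on the asymptotic error. See also \cite{CSSV} for nearly constant weights and \cite{DMG} for a recent perturbation analysis which covers the stratified scheme.

The closest work is that of Flenghi and Jourdain \cite{FJ}. They prove a central limit theorem for one stratified selection of i.i.d.\ particles. They assume that the test function is bounded, that the potential is bounded and bounded away from zero, and that the law of the potential has an absolutely continuous component. They identify the key quantities, namely the fractional parts of the cumulative normalized weights, whose asymptotic uniformity they derive in \cite{FJ2} from the central limit theorem in total variation. For the later steps they state two conjectures, from which they deduce a recursion for the limit of the variance. To our knowledge, no central limit theorem was known beyond the first selection for the unsorted scheme.

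In this paper we prove the central limit theorem at every step, with no assumption of regularity or boundedness, whenever the asymptotic variance is finite (Theorem \ref{main}). We also settle the two conjectures (Corollary \ref{conj}). The finiteness condition cannot be weakened for one selection, nor for any number of selections in the framework of \cite{FJ}: when it fails, the rescaled error is not even tight. In the remaining cases we only prove that its failure makes the rescaled mean square error of the unnormalized estimator diverge (Proposition \ref{converse}). Systematic resampling is not considered here.

The fractional parts are controlled by Weyl sums, which are trigonometric sums evaluated at a frequency inversely proportional to the total weight. By a large sieve argument in the manner of Gallagher \cite{Gal}, such a sum can be large only on a bounded number of short frequency intervals. By Esseen's concentration inequality \cite{Ess}, the total weight is unlikely to put the frequency in one of them. The argument only needs the particles to be conditionally independent, so it can be repeated at each step. It shows that the ordered population looks locally like a stationary sequence, in terms of which the variance is expressed. The recursion for these sequences is the counterpart, on laws, of the operators introduced in \cite[Section 6]{FJ}. It uses the classical flow built under a function \cite{Amb}.

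Section \ref{secmain} describes the algorithm and states the results. Section \ref{secvar} identifies the limit of the conditional variances, and Section \ref{secclt} deduces the central limit theorem. The equidistribution result used in Section \ref{secvar} is proved in Section \ref{secphase}. Section \ref{secfinite} deals with the finiteness condition, and Section \ref{secex} gives two examples.

\medskip
\noindent\textbf{Notation.}
We write $\{y\}$ for the fractional part of $y\in\R$, $y_+=\max(y,0)$ and $e(y)=\exp(2\pi\mathrm iy)$. The set of bounded measurable real functions on a space $E$ is $\Bb(E)$, and $f^R=(-R)\vee f\wedge R$. The integral of $f$ against $\mu$ is $\mu(f)$. A function on $E^\ell$ is also viewed as a function of the first $\ell$ coordinates of $x=(x_i)_{i\ge0}\in E^\N$. Convergence in probability and in distribution are denoted by $\toP$ and $\tod$, and $A_L=O_\PP(L)$ means that $(A_L/L)_{L\geq 1}$ is tight. The letter $C$ denotes finite constants which do not depend on $M$.

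\section{Statement of the Main Result}\label{secmain}

Let $E$ be a standard Borel space, $\eta_0$ a probability measure on $E$, $(P_n)_{n\ge1}$ Markov kernels on $E$, and $g_n:E\to[0,\infty)$, $n\ge0$, measurable functions. The measures to be approximated are defined by
\[
\hat\eta_n(f)=\frac{\eta_n(g_nf)}{\eta_n(g_n)},\qquad \eta_{n+1}=\hat\eta_nP_{n+1}.
\]
Our only standing hypothesis is that these definitions make sense, that is $0<\eta_n(g_n)<\infty$. Multiplying $g_n$ by a positive constant changes neither these measures nor the algorithm, so we normalize
\[
\eta_n(g_n)=1.
\]
Step $n$ is called \emph{flat} if $g_n=1$ $\eta_n$-almost everywhere.

The particles $X_0^1,\dots,X_0^M$ are i.i.d.\ with law $\eta_0$. Given $X_n^1,\dots,X_n^M$, set
\[
S_n^i=\sum_{j\le i}g_n(X_n^j),\qquad w_n^i=\frac{Mg_n(X_n^i)}{S_n^M},\qquad \bar S_n^i=\sum_{j\le i}w_n^j,\qquad u_n^i=\{\bar S_n^i\}.
\]
\begin{itemize}
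\item \emph{Selection.} With new independent uniform variables $U_n^1,\dots,U_n^M$ on $(0,1)$, put $Y_{n+1}^m=X_n^i$ if $\bar S_n^{i-1}<m-U_n^m\le\bar S_n^i$.
\item \emph{Mutation.} Draw the $X_{n+1}^m$ independently from the laws $P_{n+1}(Y_{n+1}^m,\cdot)$.
\end{itemize}
We write $\eta_n^M=\frac1M\sum_i\delta_{X_n^i}$, $\hat\eta_n^M=\frac1M\sum_iw_n^i\delta_{X_n^i}$ and $Z_n^M=\prod_{p<n}\eta_p^M(g_p)$. If $S_n^M=0$, we put $\hat\eta_n^M=\hat\eta_n$ and draw the $Y_{n+1}^m$ independently from this law. The probability of this event tends to zero (Lemma \ref{lln}), so the convention has no effect on limits in distribution. Let $\F_n$ be generated by all the variables up to $(X_n^m)_{m\le M}$, and let $\F_{-1}$ be trivial. Given $\F_n$, the $X_{n+1}^m$ are independent, and
\begin{equation}\label{unbiased}
\E\big(\eta_{n+1}^M(f)\mid\F_n\big)=\hat\eta_n^M(P_{n+1}f).
\end{equation}

To express the variance, we define probability measures $\Lambda_n$ on $E^\N$, starting from $\Lambda_0=\eta_0^{\otimes\N}$. For a given $n$ and $x\in E^\N$, let $T_i=\sum_{j<i}g_n(x_j)$ and define the step function
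\[
\xi_x(s)=x_i\quad\text{for }T_i\le s<T_{i+1}.
\]
Then $\Lambda_{n+1}$ is the law of the sequence $x'$ constructed as follows.
\begin{itemize}
\item If step $n$ is flat, draw $x$ from $\Lambda_n$, and then the $x'_m$ independently from $P_{n+1}(x_m,\cdot)$.
\item Otherwise, draw $(x,t)$ from $\Pi_n(dx,dt)=\Lambda_n(dx)1_{[0,g_n(x_0))}(t)\,dt$ and put $\zeta(s)=\xi_x(t+s)$. With independent uniform variables $U_m$ on $(0,1)$, draw the $x'_m$ independently from $P_{n+1}(\zeta(m+U_m),\cdot)$.
\end{itemize}
Lemma \ref{stat} shows that $\Pi_n$ is a probability measure and that $T_i\to\infty$ almost surely, so that the construction makes sense. For $a,b,c\ge0$ let
\begin{align*}
\kappa(a,b,c)&=\int_0^a\!\!\int_0^c(1-b-u-v)_+\,dv\,du\\
&=\tfrac16\left((1-b)_+^3-(1-a-b)_+^3-(1-b-c)_+^3+(1-a-b-c)_+^3\right).
\end{align*}
The \emph{selection variance} of a measurable function $\varphi$ is $s_n(\varphi)=0$ if step $n$ is flat, and otherwise
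\begin{equation}\label{sn}
s_n(\varphi)=\sum_{k\ge1}\int\big(\varphi(x_k)-\varphi(x_0)\big)^2\,\kappa\Big(g_n(x_0),\sum_{j=1}^{k-1}g_n(x_j),g_n(x_k)\Big)\Lambda_n(dx)\in[0,\infty].
\end{equation}
For $f\in L^1(\eta_{n+1})$, the functions $P_{n+1}f$ and $\Gamma_{n+1}f=P_{n+1}(f^2)-(P_{n+1}f)^2\in[0,\infty]$ are defined $\hat\eta_n$-almost everywhere, and we set them to $0$ elsewhere. Put $V_0(f)=v_0(f)=\Var_{\eta_0}(f)$ and
\begin{align}
v_{n+1}(f)&=s_n(P_{n+1}f)+\hat\eta_n(\Gamma_{n+1}f),\label{vn}\\
V_{n+1}(f)&=v_{n+1}(f)+V_n\big(g_n(P_{n+1}f-\eta_{n+1}(f))\big).\label{Vn}
\end{align}
Let $Q_{n,n}f=f$ and $Q_{p,n}f=g_pP_{p+1}Q_{p+1,n}f$ for $p<n$. With $\bar f=f-\eta_n(f)$, we have
\[
V_n(f)=\sum_{p=0}^nv_p(Q_{p,n}\bar f).
\]
The classical asymptotic variance for multinomial resampling is $V_n^{\rm mult}(f)=\sum_{p=0}^n\eta_p\big((Q_{p,n}\bar f)^2\big)$.

\begin{teo}\label{main}
Let $n\ge0$ and $f\in L^1(\eta_n)$.
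\begin{enumerate}
\item[(i)] If $V_n(f)<\infty$, then, as $M\to\infty$,
\[
\sqrt M\big(\eta_n^M(f)-\eta_n(f)\big)\tod\mathcal N\big(0,V_n(f)\big).
\]
\item[(ii)] One has $V_n(f)\le V_n^{\rm mult}(f)$, and $V_n(f)$ is finite if and only if $V_n^{\rm mult}(f)$ is finite.
\item[(iii)] If $f,g_0,\dots,g_{n-1}$ are bounded, then $M\Var(\eta_n^M(f))\to V_n(f)$.
\item[(iv)] If $Q_{p,n}f\in L^2(\eta_p)$ for all $p\le n$, then
\[
\sqrt M\big(Z_n^M\eta_n^M(f)-\eta_n(f)\big)\tod\mathcal N\Big(0,\sum_{p=0}^nv_p(Q_{p,n}f)\Big).
\]
\end{enumerate}
\end{teo}

The choice $f=1$ in (iv) gives the fluctuations of the estimated normalizing constant. The resampled population $(Y_{n+1}^m)_m$ is covered by taking the identity kernel for $P_{n+1}$. With $f_n=g_n(f-\hat\eta_n(f))$, its asymptotic variance is $s_n(f)+V_n(f_n)$. By Slutsky's theorem, that of the weighted estimator $\hat\eta_n^M(f)$ is $V_n(f_n)$.

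\begin{prop}\label{converse}
Let $f\in L^1(\eta_n)$ with $V_n(f)=\infty$. Then $M\,\E\big[(Z_n^M\eta_n^M(\bar f))^2\big]\to\infty$. Moreover the sequence $\sqrt M\,\eta_n^M(\bar f)$ is not tight if $n\le1$, or if $g_0,\dots,g_{n-1}$ are bounded and bounded away from zero.
\end{prop}

Combining the two statements gives the optimal form of the main theorem of \cite{FJ}.

\begin{cor}
Let $f\in L^1(\hat\eta_0)$ and $c=\hat\eta_0(f)$. The sequence $M^{-1/2}\sum_{m=1}^M(f(Y_1^m)-c)$ is tight if and only if $\eta_0\big((g_0+g_0^2)(f-c)^2\big)<\infty$. In that case it converges in distribution to a centered Gaussian variable with variance $\eta_0\big(g_0^2(f-c)^2\big)+s_0(f)$.
\end{cor}

We write $\mathbf X_n^{i,\ell}=(X_n^i,\dots,X_n^{i+\ell-1})$. In our normalization, Conjectures 1 and 2 of \cite{FJ} are the assertions \eqref{C1} and \eqref{C2} below.

\begin{cor}\label{conj}
Suppose that each potential is bounded and bounded away from zero. For $n\ge1$ and $f\in\Bb(E)$,
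\begin{equation}\label{C1}
M\Var\big(\hat\eta_n^M(f)\big)-\Var\Big(\frac1{\sqrt M}\sum_{m=1}^MP_nf_n(Y_n^m)\Big)\longrightarrow\hat\eta_{n-1}(\Gamma_nf_n).
\end{equation}
For $n\geq 0$, the convergence
\begin{multline}\label{C2}
\frac1M\sum_{i=1}^{M-\ell+1}\E\Big[h(\mathbf X_n^{i,\ell})\Big(\psi(u_n^{i-1},w_n^i,\dots,w_n^{i+\ell-1})\\
-\int_0^1\psi\big(u,g_n(X_n^i),\dots,g_n(X_n^{i+\ell-1})\big)du\Big)\Big]\longrightarrow0
\end{multline}
holds for all $\ell\ge1$, $h\in\Bb(E^\ell)$ and bounded continuous $\psi$ if and only if step $n$ is not flat.
\end{cor}

\section{Asymptotic Variance}\label{secvar}

In the proofs which go from step $n$ to step $n+1$, we abbreviate $g_n$, $P_{n+1}$, $\Gamma_{n+1}$ to $g$, $P$, $\Gamma$. We start with the law of large numbers. It is known (see \cite{Web}), and we include the short argument.

\begin{lemma}\label{lln}
The law of each $X_n^m$ is absolutely continuous with respect to $\eta_n$, and $\eta_n^M(f)\toP\eta_n(f)$ for $f\in L^1(\eta_n)$. Consequently $S_n^M/M\toP1$, and $\hat\eta_n^M(\varphi)\toP\hat\eta_n(\varphi)$ for $\varphi\in L^1(\hat\eta_n)$.
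\end{lemma}

\begin{proof}
The case $n=0$ is clear. Assume the result at step $n$. If $\eta_{n+1}(A)=0$, then $gP1_A=0$ $\eta_n$-a.e., so \eqref{unbiased} vanishes almost surely for $f=1_A$. For bounded $f$, the conditional mean \eqref{unbiased} tends to $\eta_{n+1}(f)$ and the conditional variance is at most $\|f\|_\infty^2/M$. For integrable $f$, we truncate and use the conditional Markov inequality together with $\E(\eta_{n+1}^M(|f-f^R|)\mid\F_n)\toP\eta_{n+1}(|f-f^R|)$.
\end{proof}

In particular, at a flat step all the weights are almost surely equal to $1$, and $Y_{n+1}^m=X_n^m$. We next collect the properties of the limit objects.

\begin{lemma}\label{stat}
\begin{enumerate}
\item[(1)] Under $\Lambda_n$, the sequence $x$ is stationary with marginal $\eta_n$. If $f$ is $\eta_n$-integrable or nonnegative, then $\frac1L\sum_{i<L}f(x_i)\to\eta_n(f)$ almost surely. In particular $T_L/L\to1$.
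\item[(2)] Suppose that step $n$ is not flat. Under $\Pi_n$, the process $\zeta$ is stationary with marginal $\hat\eta_n$, and $\frac1L\int_0^L\varphi(\zeta(s))ds\to\hat\eta_n(\varphi)$ almost surely for $\varphi\in\Bb(E)$. For every measurable $\varphi$,
\begin{equation}\label{sn2}
s_n(\varphi)=\int_0^1(1-r)\E\big[(\varphi(\zeta(r))-\varphi(\zeta(0)))^2\big]dr=\frac12\int_{[0,1]^2}\E\big[(\varphi(\zeta(u))-\varphi(\zeta(v)))^2\big]du\,dv.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Assertion (1) holds for $n=0$. Assume it at step $n$, and let us prove (2). We have $\Pi_n(\varphi(\zeta(0)))=\Lambda_n((g\varphi)(x_0))=\hat\eta_n(\varphi)$. Let $H(r)=h(\xi_x(r+r_1),\dots,\xi_x(r+r_k))$ with $h$ bounded. The function $\xi_x(T_i+\cdot)$ is the step function of the sequence $(x_{i+j})_{j\geq 0}$, so the stationarity of $\Lambda_n$ gives, for every $L\geq 1$ and $s\ge0$,
\[
\Pi_n\big(H(t+s)\big)=\frac1L\,\Lambda_n\Big(\int_0^{T_L}H(r+s)dr\Big).
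\]
The right-hand side differs from its value at $s=0$ by at most $2s\|h\|_\infty/L$. Letting $L\to\infty$ shows that $\zeta$ is stationary. The time averages converge because $\int_0^{T_L}\varphi(\xi_x(s))ds=\sum_{i<L}(g\varphi)(x_i)$ and $T_L/L\to1$. The second equality in \eqref{sn2} follows from stationarity. For the first one, split according to the index $k$ such that $T_k\le t+r<T_{k+1}$, and use the variables $u=g(x_0)-t$ and $v=t+r-T_k$.

Whether or not step $n$ is flat, it follows that $x'$ is stationary with marginal $\eta_{n+1}$. For bounded $f$, the strong law for bounded independent variables, applied conditionally on $x$ or on $(x,t)$, gives $\frac1L\sum_{m<L}f(x'_m)\to\hat\eta_n(Pf)=\eta_{n+1}(f)$. In Birkhoff's theorem, the conditional expectation of $f(x'_0)$ given the invariant $\sigma$-algebra is therefore constant for bounded $f$, and hence for integrable $f$. Nonnegative functions are handled by truncation.
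\end{proof}

By \eqref{vn}, \eqref{sn2} and the law of total variance, we have for every $m$
\begin{equation}\label{condvar}
v_{n+1}(f)=\E\big[\Var\big(f(x'_m)\mid x,t\big)\big],
\end{equation}
where $t$ is omitted at a flat step. A variance is half the mean square difference of two independent copies, and $|f^R(y)-f^R(z)|$ increases to $|f(y)-f(z)|$. Hence, for $f\in L^1(\eta_n)$,
\begin{equation}\label{vprop}
v_n(f)\le\Var_{\eta_n}(f)\qquad\text{and}\qquad v_n(f^R)\uparrow v_n(f)\quad\text{as }R\to\infty.
\end{equation}

To keep track of the noise accumulated over consecutive flat steps, define for bounded $\varphi$
\[
d_0(\varphi)=v_0(\varphi),\qquad d_{n+1}(\varphi)=v_{n+1}(\varphi)+1_{\{\text{step $n$ is flat}\}}\,d_n(P_{n+1}\varphi).
\]
The aim of this section is the next theorem.

\begin{teo}\label{local}
For every $n\ge0$, the following assertions hold.
\begin{enumerate}
\item[$(A_n)$] For $\ell\ge1$ and $h\in\Bb(E^\ell)$, $\ \frac1M\sum_{i=1}^{M-\ell+1}h(\mathbf X_n^{i,\ell})\toP\Lambda_n(h)$.
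\item[$(B_n)$] There is a $\sigma$-algebra $\HH_n\subset\F_n$ given which $X_n^1,\dots,X_n^M$ are independent, and such that $\frac1M\sum_m\Var(\varphi(X_n^m)\mid\HH_n)\toP d_n(\varphi)$ for $\varphi\in\Bb(E)$. Moreover $d_n(\varphi)>0$ unless $\varphi$ is $\eta_n$-a.e.\ constant.
\item[$(C_n)$] For $\varphi\in\Bb(E)$, $\ \frac1M\sum_m\Var(\varphi(X_n^m)\mid\F_{n-1})\toP v_n(\varphi)$.
\end{enumerate}
\end{teo}

The induction rests on the following equidistribution result, which is proved in Section \ref{secphase}.

\begin{prop}\label{phase}
Assume $(A_n)$, $(B_n)$ and that step $n$ is not flat. If $\Psi\in\Bb([0,1]\times E^\ell)$ is continuous in its first variable, then
\[
\frac1M\sum_{i=1}^{M-\ell+1}\Psi(u_n^{i-1},\mathbf X_n^{i,\ell})\toP\int_0^1\Lambda_n(\Psi(u,\cdot))\,du.
\]
\end{prop}

We use it to pass from averages over particles to averages over strata. On $\{S_n^M>0\}$, let $\xi^M(s)=X_n^i$ for $\bar S_n^{i-1}\le s<\bar S_n^i$, and $\xi^M(s)=X_n^M$ for $s\ge M$. Then $Y_{n+1}^m=\xi^M(m-U_n^m)$ almost surely. Given $h\in\Bb(E^\ell)$ and nonnegative integers $j_1,\dots,j_\ell$, not necessarily distinct, define for a measurable path $\xi:[0,\infty)\to E$
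\[
K(\xi)=\int_{[0,1]^\ell}h\big(\xi(j_1+r_1),\dots,\xi(j_\ell+r_\ell)\big)\,dr_1\cdots dr_\ell.
\]

\begin{lemma}\label{strata}
Under the assumptions of Proposition \ref{phase}, $\ \frac1M\sum_{m=0}^{M-1}K(\xi^M(m+\cdot))\toP\Pi_n(K(\zeta))$.
\end{lemma}

\begin{proof}
We drop the index $n$ from the particles and weights. Let $J=1+\max_qj_q$, so that $K(\xi)$ depends only on $\xi$ on $[0,J]$. Comparing uniform laws on intervals in total variation gives, for every path $\xi$, all $s,s'\ge0$ and $a\in[\frac12,2]$,
\begin{equation}\label{lip}
\begin{aligned}
|K(\xi(s+\cdot))-K(\xi(s'+\cdot))|&\le C_0|s-s'|,\\
|K(\xi(a(s+\cdot)))-K(\xi(s+\cdot))|&\le C_0(1+s)|a-1|,
\end{aligned}
\end{equation}
where $C_0$ depends only on $\ell$, $J$ and $\|h\|_\infty$. Let $F(s)=K(\xi^M(s+\cdot))$. For $\delta\in(0,1)$, let $\rho(s)=\delta^{-1}1_{\{\{s\}<\delta\}}$. By \eqref{lip}, the average $\frac1M\sum_{m<M}F(m)$ is within $C_0\delta$ of
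\[
I^M=\frac1M\int_0^MF(s)\rho(s)\,ds=\frac1M\sum_{i=1}^M\int_0^{w^i}F(\bar S^{i-1}+s)\rho(u^{i-1}+s)\,ds.
\]
It is therefore enough to prove that $I^M\toP\Pi_n(K(\zeta))$ for each $\delta$.

Let $G=\{x:\ g(x_0)\le R,\ g(x_1)+\dots+g(x_L)>2J\}$ and $\varepsilon=1-\Lambda_n(g(x_0)1_G)$. By Lemma \ref{stat}, $\varepsilon\to0$ as $R,L\to\infty$. The function
\[
\Psi(u,x)=1_G(x)\int_0^{g(x_0)}K(\xi_x(s+\cdot))\rho(u+s)\,ds
\]
is bounded, depends on $x$ only through $x_0,\dots,x_L$, and is continuous in $u$. Call $i$ good if $i\le M-L$ and $\mathbf X^{i,L+1}\in G$. Put $a=S^M/M$, which tends to $1$ in probability, and work on the event $a\in[\frac12,2]$.

If $i$ is good and $x=\mathbf X^{i,L+1}$, then $w^i=g(x_0)/a$, and $F(\bar S^{i-1}+s)=K(\xi_x(a(s+\cdot)))$ for $s<w^i$. By \eqref{lip}, the $i$-th integral in $I^M$ differs from $\Psi(u^{i-1},x)$ by at most $C|a-1|$. By Proposition \ref{phase}, and since $\int_0^1\rho(u+s)du=1$, the contribution of the good indices to $I^M$ converges in probability to $\Pi_n(1_GK(\zeta))$. This limit is within $\varepsilon\|h\|_\infty$ of $\Pi_n(K(\zeta))$.

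By $(A_n)$, $\frac1M\sum_{i\text{ good}}w^i\toP1-\varepsilon$. Since $\frac1M\sum_{i\le M}w^i=1$, the other indices contribute at most $\delta^{-1}\|h\|_\infty(\varepsilon+o_\PP(1))$. We conclude by letting $R,L\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
For $n=0$ we take $\HH_0$ trivial, and the assertions follow from the law of large numbers. Assume $(A_n)$ and $(B_n)$. Since the $X_{n+1}^m$ are independent given $\F_n$, the conditional variance of the average in $(A_{n+1})$ is at most $2\ell\|h\|_\infty^2/M$. For $(A_{n+1})$, it thus suffices to find the limit of the conditional mean.

\emph{First case: step $n$ is flat.} The conditional mean is $\frac1M\sum_iP^{\otimes\ell}h(\mathbf X_n^{i,\ell})$, which tends to $\Lambda_n(P^{\otimes\ell}h)=\Lambda_{n+1}(h)$. The average in $(C_{n+1})$ equals $\eta_n^M(\Gamma\varphi)$ and tends to $\eta_n(\Gamma\varphi)=v_{n+1}(\varphi)$. Take $\HH_{n+1}=\HH_n$. Conditional independence is preserved by the independent mutations, and
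\[
\frac1M\sum_m\Var(\varphi(X_{n+1}^m)\mid\HH_n)=\E\big(\eta_n^M(\Gamma\varphi)\mid\HH_n\big)+\frac1M\sum_m\Var(P\varphi(X_n^m)\mid\HH_n).
\]
This tends to $d_{n+1}(\varphi)$, because the bounded variables $\eta_n^M(\Gamma\varphi)$ converge in $L^1$. If $d_{n+1}(\varphi)=0$, then $\eta_n(\Gamma\varphi)=0$ and $P\varphi$ is $\eta_n$-a.e.\ constant, so $\varphi$ is $\eta_{n+1}$-a.e.\ constant.

\emph{Second case: step $n$ is not flat.} On $\{S_n^M>0\}$, the conditional mean is $\frac1M\sum_{m=0}^{M-\ell}K(\xi^M(m+\cdot))$, where $K$ is built from $P^{\otimes\ell}h$ and $(j_1,\dots,j_\ell)=(0,\dots,\ell-1)$. By Lemma \ref{strata}, it tends to $\Pi_n(K(\zeta))=\Lambda_{n+1}(h)$. Next, with $\psi=P\varphi$,
\[
\frac1M\sum_m\Var(\varphi(X_{n+1}^m)\mid\F_n)=\hat\eta_n^M(\Gamma\varphi)+\frac1M\sum_m\Var(\psi(Y_{n+1}^m)\mid\F_n).
\]
The first term tends to $\hat\eta_n(\Gamma\varphi)$. The second one is the average in Lemma \ref{strata} for $\ell=2$, $j_1=j_2=0$ and $h(y,z)=\frac12(\psi(y)-\psi(z))^2$. By \eqref{sn2}, it tends to $s_n(\psi)$. This proves $(C_{n+1})$, and also the convergence in $(B_{n+1})$ with $\HH_{n+1}=\F_n$.

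Finally, suppose that $d_{n+1}(\varphi)=0$, so that $\hat\eta_n(\Gamma\varphi)=0$ and $s_n(\psi)=0$. By \eqref{sn2}, the set of $r>0$ such that $\psi(\zeta(r))=\psi(\zeta(0))$ a.s.\ contains almost all of $(0,1)$. By stationarity it is stable under addition, so it is equal to $(0,\infty)$. By Fubini's theorem and Lemma \ref{stat}, almost surely,
\[
\psi(\zeta(0))=\frac1L\int_0^L\psi(\zeta(r))\,dr\underset{L\to\infty}{\longrightarrow}\hat\eta_n(\psi).
\]
Hence $\psi$ is $\hat\eta_n$-a.e.\ constant, and $\varphi$ is $\eta_{n+1}$-a.e.\ constant.
\end{proof}

\section{Central Limit Theorem}\label{secclt}

With the conditional variances in hand, we can use the standard martingale decomposition of Feynman--Kac particle systems (see \cite{DG} and \cite[Chapter 9]{DM}). Let
\[
\Delta_p^M(\varphi)=\frac1{\sqrt M}\sum_{m=1}^M\Big(\varphi(X_p^m)-\E\big(\varphi(X_p^m)\mid\F_{p-1}\big)\Big).
\]

\begin{lemma}\label{condclt}
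If $\varphi_p\in L^2(\eta_p)$ for $p\le n$, then $(\Delta_p^M(\varphi_p))_{p\le n}$ converges in distribution to a vector of independent centered Gaussian variables with variances $v_p(\varphi_p)$.
\end{lemma}

\begin{proof}
Let $u\in\R$. For bounded $\varphi$, conditional independence and a Taylor expansion give
\[
\E\big(e^{\mathrm iu\Delta_p^M(\varphi)}\mid\F_{p-1}\big)=\exp\Big(-\frac{u^2}{2M}\sum_m\Var(\varphi(X_p^m)\mid\F_{p-1})\Big)+O(M^{-1/2}).
\]
By $(C_p)$, this tends to $e^{-u^2v_p(\varphi)/2}$ in probability. If $\varphi\in L^2(\eta_p)$, replacing $\varphi$ by $\varphi^R$ changes the left-hand side by at most
\[
|u|\,\E\big(\eta_p^M((\varphi-\varphi^R)^2)\mid\F_{p-1}\big)^{1/2}\toP|u|\,\|\varphi-\varphi^R\|_{L^2(\eta_p)},
\]
by \eqref{unbiased} and Lemma \ref{lln}. In view of \eqref{vprop}, the convergence extends to $\varphi$. The limits being deterministic, conditioning successively on $\F_{n-1},\dots,\F_0$ gives the limit of the joint characteristic function.
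\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assertion (ii) is proved in Section \ref{secfinite}, independently of the present section.

For $1\le p\le n$, \eqref{unbiased} gives $Z_p^M\E(\eta_p^M(Q_{p,n}f)\mid\F_{p-1})=Z_{p-1}^M\eta_{p-1}^M(Q_{p-1,n}f)$, where both sides vanish if $S_{p-1}^M=0$. Since $\eta_0(Q_{0,n}f)=\eta_n(f)$, we obtain
\begin{equation}\label{mart}
\sqrt M\big(Z_n^M\eta_n^M(f)-\eta_n(f)\big)=\sum_{p=0}^nZ_p^M\Delta_p^M(Q_{p,n}f).
\end{equation}
As $Z_p^M\toP1$, assertion (iv) follows from Lemma \ref{condclt}. If $V_n(f)<\infty$, then (ii) allows us to apply (iv) to $\bar f$, and dividing by $Z_n^M$ gives (i).

For (iii), it suffices to show that $\sqrt M\,\eta_n^M(\bar f)$ is bounded in $L^4$, since its square is then uniformly integrable. We argue by induction, the case $n=0$ being clear. For bounded $f$, the variable $\Delta_{n+1}^M(f)$ is bounded in $L^4$ by conditional independence. With $\varphi=Pf-\eta_{n+1}(f)$,
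\begin{equation}\label{ratio}
\hat\eta_n^M(\varphi)=\eta_n^M(g\varphi)+\hat\eta_n^M(\varphi)\,\eta_n^M(1-g).
\end{equation}
The functions $g\varphi$ and $1-g$ are bounded and $\eta_n$-centered, and $|\hat\eta_n^M(\varphi)|\le\|\varphi\|_\infty$. So $\sqrt M\hat\eta_n^M(\varphi)$ is bounded in $L^4$, and therefore so is $\sqrt M(\eta_{n+1}^M(f)-\eta_{n+1}(f))=\Delta_{n+1}^M(f)+\sqrt M\hat\eta_n^M(\varphi)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{conj}]
By \eqref{ratio} with $\varphi=f-\hat\eta_n(f)$, the sequence $\sqrt M\hat\eta_n^M(\varphi)$ is bounded in $L^4$. Hence the first term in \eqref{C1} tends to $V_n(f_n)$. By Theorem \ref{main}(iii), applied with the identity as last kernel, the second variance tends to $s_{n-1}(P_nf_n)+V_{n-1}(g_{n-1}P_nf_n)$. By \eqref{vn} and \eqref{Vn}, the difference of the two limits is $\hat\eta_{n-1}(\Gamma_nf_n)$.

Suppose that step $n$ is not flat. Since $S_n^M/M\toP1$ and $\psi$ is uniformly continuous on compact sets, we may replace each $w_n^j$ by $g_n(X_n^j)$ in \eqref{C2}. The two averages then have the same limit in probability, by Proposition \ref{phase} and $(A_n)$, and they are bounded. If step $n$ is flat, then all the $u_n^i$ vanish, and \eqref{C2} fails for $h=1$ and $\psi(u,\cdot)=|u|\wedge1$.
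\end{proof}

\section{Proof of Proposition \ref{phase}}\label{secphase}

We use Esseen's form of the Kolmogorov--Rogozin inequality (\cite{Ess}; see also \cite[Chapter III]{Pet}). There is an absolute constant $c_0$ such that, for independent real random variables $W_m$ with independent copies $W'_m$, and for $r>0$,
\begin{equation}\label{esseen}
\sup_{y\in\R}\PP\Big(y\le\sum_mW_m\le y+r\Big)\le c_0\,r\Big(\sum_m\E\big[(W_m-W'_m)^2\wedge r^2\big]\Big)^{-1/2}.
\end{equation}
The other ingredient is a deterministic estimate of large sieve type, proved by the smoothing argument of \cite{Gal}.

\begin{lemma}\label{sieve}
Let $B>0$, $L\ge1$ and $\varepsilon\in(0,1)$. Consider at most $M$ points $t_j\in[0,2M]$, with at most $L$ of them (counted with multiplicity) in any interval of length $1$. Let $A(\lambda)=\sum_ja_je(\lambda t_j)$ with $|a_j|\le1$. Then the set $\{\lambda\in[-B,B]:|A(\lambda)|\ge\varepsilon M\}$ can be covered by $N$ intervals of length $2/M$, where $N$ depends only on $B$, $L$ and $\varepsilon$.
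\end{lemma}

\begin{proof}
Let $b=1/(2B+2)$ and $\phi=\sum_ja_j1_{[t_j,t_j+b)}$. Then $|\phi|\le L$ and $\int|\phi|\le Mb$, so $\int|\phi|^2\le LMb$. For $|\lambda|\le B+1$,
\[
\Big|\int\phi(s)e(\lambda s)\,ds\Big|=|A(\lambda)|\,\Big|\frac{\sin(\pi\lambda b)}{\pi\lambda}\Big|\ge\frac{2b}\pi|A(\lambda)|.
\]
Plancherel's theorem gives $\int_{-B-1}^{B+1}|A|^2\le\pi^2LM/(4b)$. On the other hand $|A'|\le4\pi M^2$. So if $|A(\lambda)|\ge\varepsilon M$, then $|A|\ge\varepsilon M/2$ within distance $\varepsilon/(8\pi M)$ of $\lambda$, and this neighbourhood contributes at least $\varepsilon^3M/(16\pi)$ to the integral. A $1/M$-separated subset of the set in the statement thus has at most $4\pi^3L/(b\varepsilon^3)$ points. The intervals of length $2/M$ centered at the points of a maximal such subset form the required covering.
\end{proof}

\begin{lemma}\label{weyl}
Let $X^1,\dots,X^M$ be independent random elements of $E$ and $g:E\to[0,\infty)$ a measurable function. Put $S^j=\sum_{m\le j}g(X^m)$ and $D=\sum_{m\le M}\Var(g(X^m)\wedge1)$. Let $h\in\Bb(E^L)$ satisfy $|h|\le1$ and vanish whenever $g(x_0)+\dots+g(x_{L-1})\le1$. Put $h_j=h(X^j,\dots,X^{j+L-1})$. For $k\in\mathbb Z\setminus\{0\}$, $\varepsilon\in(0,1)$ and $M\ge2L/\varepsilon$,
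\[
\PP\bigg(\frac M2\le S^M\le2M,\ \ \bigg|\sum_{j=1}^{M-L+1}h_j\,e\Big(\frac{kMS^{j-1}}{S^M}\Big)\bigg|>3\varepsilon M\bigg)\le\frac C{\sqrt D},
\]
where $C$ depends only on $k$, $L$ and $\varepsilon$.
\end{lemma}

\begin{proof}
Split $\{1,\dots,M\}$ into $\lceil2/\varepsilon\rceil$ blocks of consecutive indices, each with at most $\varepsilon M/2+1$ elements. One of these blocks, say $I=\{p+1,\dots,q\}$, satisfies $\sum_{m\in I}\Var(g(X^m)\wedge1)\ge D/\lceil2/\varepsilon\rceil$. At most $\varepsilon M/2+L\le\varepsilon M$ of the windows $\{j,\dots,j+L-1\}$ meet $I$. With $\lambda^*=kM/S^M$, the modulus of the sum is therefore at most $\varepsilon M+|A_-(\lambda^*)|+|A_+(\lambda^*)|$, where
\[
A_-(\lambda)=\sum_{j\le p-L+1}h_j\,e(\lambda S^{j-1}),\qquad A_+(\lambda)=\sum_{q<j\le M-L+1}h_j\,e\big(\lambda(S^{j-1}-S^q)\big).
\]
The functions $A_\pm$ depend only on $(X^m)_{m\notin I}$. We condition on these variables. We may assume that $\sum_{m\notin I}g(X^m)\le2M$, since otherwise the event is empty.

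If $h_j\ne0$ and $j'\ge j+L$, then $S^{j'-1}-S^{j-1}>1$. After discarding the zero terms, we can thus apply Lemma \ref{sieve} to $A_-$ and to $A_+$, with $B=2|k|$. On the event under consideration, $\lambda^*$ must belong to one of $2N$ intervals of length $2/M$, which are fixed by the conditioning. The derivative of $s\mapsto kM/s$ has modulus at least $1/(4M)$ on $[M/2,2M]$. So $S^M$ must belong to one of $2N$ fixed intervals of length $8$.

Under the conditioning, $S^M$ is a constant plus the sum of the independent variables $W_m=g(X^m)$, $m\in I$. Since $\E[(W_m-W'_m)^2\wedge64]\ge2\Var(W_m\wedge1)$, the result follows from \eqref{esseen}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{phase}]
\emph{First step: Weyl sums.} Since $\eta_n(g)=1$ and step $n$ is not flat, both $\{g<1\}$ and $\{g>1\}$ have positive $\eta_n$-measure. So $g\wedge1$ is not $\eta_n$-a.e.\ constant, and by $(B_n)$,
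\[
D_M=\sum_m\Var(g(X_n^m)\wedge1\mid\HH_n)\toP\infty.
\]
Let $h\in\Bb(E^\ell)$ with $|h|\le1$, and let $k\in\mathbb Z\setminus\{0\}$. We claim that
\begin{equation}\label{weylsum}
\frac1M\sum_{i=1}^{M-\ell+1}h(\mathbf X_n^{i,\ell})\,e(ku_n^{i-1})\toP0.
\end{equation}
For $L\ge\ell$, replace $h$ by $h1_{\{T_L>1\}}\in\Bb(E^L)$. By $(A_n)$, this changes the average by at most $\Lambda_n(T_L\le1)+o_\PP(1)$, and $\Lambda_n(T_L\le1)\to0$ as $L\to\infty$ by Lemma \ref{stat}. We apply Lemma \ref{weyl} to the modified function, under the conditional law of the particles given $\HH_n$. The modulus of the modified average exceeds $3\varepsilon$ with probability at most
\[
\PP\big(S_n^M/M\notin[\tfrac12,2]\big)+\E\big[1\wedge CD_M^{-1/2}\big]\longrightarrow0.
\]
This proves \eqref{weylsum}.

\emph{Second step: general test functions.} Let $h\ge0$. By $(A_n)$ and \eqref{weylsum}, each Fourier coefficient of the random measure $\frac1M\sum_ih(\mathbf X_n^{i,\ell})\delta_{u_n^{i-1}}$ on $\R/\mathbb Z$ converges in probability to that of $\Lambda_n(h)\,du$. Bounding the indicator function of an interval $I\subset[0,1)$ above and below by trigonometric polynomials gives the proposition for $\Psi(u,x)=1_I(u)h(x)$. By linearity, it holds for $\Psi_N(u,x)=\Psi(\lfloor Nu\rfloor/N,x)$. Finally,
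\[
|\Psi(u,x)-\Psi_N(u,x)|\le\omega_N(x):=\sup_{|u'-u''|\le1/N}|\Psi(u',x)-\Psi(u'',x)|.
\]
The function $\omega_N$ is bounded and measurable, so its averages converge to $\Lambda_n(\omega_N)$ by $(A_n)$. By dominated convergence, $\Lambda_n(\omega_N)\to0$ as $N\to\infty$.
\end{proof}

\section{Finiteness of the Asymptotic Variance}\label{secfinite}

\subsection{Proof of Theorem \ref{main}(ii)}

The inequality $V_n(f)\le V_n^{\rm mult}(f)$ follows from \eqref{vprop}. The converse implication needs an argument, because $s_n(\varphi)$ can be finite when $\varphi\notin L^2(\hat\eta_n)$. We use the fact that the limit sequences, which involve no normalization, can be revealed from left to right.

\begin{lemma}\label{stop}
Let $\psi\in L^1(\eta_n)$ with $\eta_n(\psi)=0$ and $V_n(\psi)<\infty$. Let $x$ have law $\Lambda_n$ and let $c\ge1$ be an integer. For each $L$, let $\alpha$ be a random element independent of $x$, and let $0\le\tau_0\le\dots\le\tau_L\le cL$ be stopping times of the filtration $(\sigma(\alpha,x_0,\dots,x_{i-1}))_{i\ge0}$. Then
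\[
\sum_{k=1}^L\Big(\sum_{\tau_{k-1}\le i<\tau_k}\psi(x_i)\Big)^2=O_\PP(L).
\]
\end{lemma}

\begin{proof}
For $n=0$, the expectation is at most $cLv_0(\psi)$, by orthogonality of martingale increments. Assume the lemma at step $n$. Let $\psi$ and $(\tau_k)$ be as in the statement at step $n+1$, and call $x'$ the sequence with law $\Lambda_{n+1}$. By \eqref{Vn}, $v_{n+1}(\psi)<\infty$, and the $\eta_n$-centered function $\chi=gP\psi$ satisfies $V_n(\chi)<\infty$.

The $\tau_k$ are measurable functions of $(\alpha,x')$, so we may realize $x'$ as we like. Represent $P(y,\cdot)$ as the law of $\Theta(y,W)$, with $\Theta$ measurable and $W$ uniform on $(0,1)$. Under a probability $\PP_*$, let $x\sim\Lambda_n$, $\alpha$ and the uniform variables $U,U_m,W_m$ be independent. Put $\alpha^*=(\alpha,U,(U_m),(W_m))$.

Suppose first that step $n$ is not flat. Set $t=Ug(x_0)$ and $x'_m=\Theta(\xi_x(t+m+U_m),W_m)$. Under $\PP=g(x_0)\PP_*$, the pair $(x,t)$ has law $\Pi_n$, and $x'$ has law $\Lambda_{n+1}$ and is independent of $\alpha$. A sequence which is tight under $\PP_*$ is tight under $\PP$. Write
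\[
\psi(x'_m)=\epsilon_m+I(t+m+1)-I(t+m),\qquad I(r)=\int_0^rP\psi(\xi_x(s))\,ds.
\]
Given $(\alpha,x,t)$, the $\epsilon_m$ are independent and centered, and $\E\epsilon_m^2=v_{n+1}(\psi)$ by \eqref{condvar}. By orthogonality again, $\sum_k(\sum_{\tau_{k-1}\le m<\tau_k}\epsilon_m)^2$ has expectation at most $cLv_{n+1}(\psi)$. It remains to bound $\sum_k(I(r_k)-I(r_{k-1}))^2$, where $r_k=t+\tau_k$.

Let $\nu_k=\min\{j\ge1:T_j\ge r_k\}\wedge2cL$. For $j\ge1$, on the event $\{t+i\le T_j\}$, the variables $x'_0,\dots,x'_{i-1}$ are functions of $(\alpha^*,x_0,\dots,x_{j-1})$. Since $\{r_k\le T_j\}=\bigcup_i\{\tau_k=i,\ t+i\le T_j\}$, the $\nu_k$ are stopping times of $(\sigma(\alpha^*,x_0,\dots,x_{j-1}))_j$. Now $I(T_j)=\sum_{i<j}\chi(x_i)$, so the induction hypothesis under $\PP_*$ gives
\begin{equation}\label{ind}
\sum_{k=1}^L\big(I(T_{\nu_k})-I(T_{\nu_{k-1}})\big)^2=O_\PP(L)\qquad\text{and}\qquad\sum_{j<2cL}\chi(x_j)^2=O_\PP(L).
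\end{equation}
The second bound comes from the deterministic stopping times $0,1,2,\dots$

With probability tending to one, $T_{2cL}\ge t+cL$. On this event,
\[
b_k:=I(T_{\nu_k})-I(r_k)=\theta_k\,\chi(x_{\nu_k-1}),
\]
where $\theta_k\in[0,1]$ is nonincreasing along each run of indices $k$ with the same value of $\nu_k$. The terms $(b_k-b_{k-1})^2$ with $\nu_{k-1}=\nu_k=j$ add up to at most $\chi(x_{j-1})^2$. When $\nu_{k-1}<\nu_k$, we bound $(b_k-b_{k-1})^2$ by $2\chi(x_{\nu_k-1})^2+2\chi(x_{\nu_{k-1}-1})^2$, and each index occurs at most once in each of these two roles. Thus $\sum_k(b_k-b_{k-1})^2\le5\sum_{j<2cL}\chi(x_j)^2$. Together with \eqref{ind}, this gives the required bound.

If step $n$ is flat, take $\PP=\PP_*$ and $x'_m=\Theta(x_m,W_m)$. Then $\psi(x'_m)=\epsilon_m+\chi(x_m)$ almost surely, with $\epsilon_m$ as above. The $\tau_k$ are stopping times of $(\sigma(\alpha^*,x_0,\dots,x_{j-1}))_j$, so the induction hypothesis applies directly.
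\end{proof}

Suppose now that $V_n(f)<\infty$, and let $\psi=Q_{p,n}\bar f$ for some $p\le n$. Then $\eta_p(\psi)=0$ and $V_p(\psi)\le V_n(f)$. Lemma \ref{stop} with $\tau_k=k$ gives $\sum_{i<L}\psi(x_i)^2=O_\PP(L)$ under $\Lambda_p$. By Lemma \ref{stat}, $\frac1L\sum_{i<L}\psi(x_i)^2\to\eta_p(\psi^2)$ almost surely, so $\eta_p(\psi^2)<\infty$. Hence $V_n^{\rm mult}(f)<\infty$. \qed

\subsection{Proof of Proposition \ref{converse}}

Choose $p$ such that $\varphi=Q_{p,n}\bar f$ satisfies $v_p(\varphi)=\infty$. The terms of \eqref{mart} are martingale increments. Therefore, for every $R$,
\[
M\,\E\big[(Z_n^M\eta_n^M(\bar f))^2\big]\ge\E\big[(Z_p^M\Delta_p^M(\varphi))^2\big]\ge\E\Big[(Z_p^M)^2\frac1M\sum_m\Var(\varphi^R(X_p^m)\mid\F_{p-1})\Big].
\]
By Fatou's lemma and $(C_p)$, the lower limit is at least $v_p(\varphi^R)$. By \eqref{vprop}, this proves the first assertion.

For the second one, we assume that $\sqrt M\,\eta_n^M(\bar f)$ is tight and show that $V_n(f)<\infty$. Apply \eqref{esseen} conditionally on $\HH_n$, with $r=2y\sqrt M$ and $y>0$. By $(B_n)$, for every $R$,
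\[
\limsup_{M\to\infty}\PP\big(\sqrt M|\eta_n^M(\bar f)|\le y\big)\le c_0\sqrt2\,y\,d_n(f^R)^{-1/2}.
\]
Tightness thus implies that
\begin{equation}\label{dfin}
\sup_Rd_n(f^R)<\infty.
\end{equation}

\emph{The case $n\le1$.} If $n=0$, or if $n=1$ and step $0$ is flat, then $d_n=\Var_{\eta_n}$ and $V_n=\Var_{\eta_n}$, and we are done. Otherwise \eqref{dfin} means that $v_1(f)<\infty$. With $\psi=P_1\bar f$, this gives $\hat\eta_0(\Gamma_1f)<\infty$ and $s_0(\psi)<\infty$. Since $\kappa(a,0,c)\ge(a\wedge1)(c\wedge1)/32$, the term $k=1$ of \eqref{sn} and Fubini's theorem give $\eta_0((g_0\wedge1)\psi^2)<\infty$.

A stratum contained in the interval of a single particle contributes no variance, and the interval of each particle meets at most two of the other strata. Hence, on $\{S_0^M>0\}$,
\[
\sum_m\Var(\psi(Y_1^m)\mid\F_0)\le\sum_i(w_0^i\wedge2)\,\psi(X_0^i)^2=O_\PP(M).
\]
Also $\hat\eta_0^M(\Gamma_1f)$ is tight. So the conditional variance of $\Delta_1^M(f)$ is tight, and so is $\Delta_1^M(f)$. It follows that $\sqrt M\hat\eta_0^M(\psi)$ is tight, and hence so is $\sqrt M\eta_0^M(g_0\psi)$. The case $n=0$ gives $V_0(g_0\psi)<\infty$, and $V_1(f)<\infty$ by \eqref{Vn}.

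\emph{The case of potentials with $0<\underline g\le g_p\le\bar g<\infty$ for $p<n$.} We first claim that for $p\le n$ there is an integer $k_p\ge1$ such that, for $k\ge k_p$ and measurable $a,b\ge0$,
\begin{equation}\label{dom}
\Lambda_p\big(a(x_0)b(x_k)\big)\le C_{p,k}\,\eta_p(a)\eta_p(b).
\end{equation}
This holds for $p=0$, and it is clearly preserved by a flat step. If step $p$ is not flat, let $x_i$ and $x_j$ be the parents of $x'_0$ and $x'_k$. Then $(j-i+1)\bar g>k-1$ and $j\underline g\le\bar g+k+1$. For $k$ large enough, $(i,j)$ thus ranges over a finite set of pairs with $j-i\ge k_p$. Summing over these pairs,
\[
\Lambda_{p+1}\big(a(x_0)b(x_k)\big)\le\bar g\sum_{(i,j)}\Lambda_p\big(Pa(x_i)Pb(x_j)\big)\le C\eta_p(Pa)\eta_p(Pb)\le C\underline g^{-2}\eta_{p+1}(a)\eta_{p+1}(b),
\]
which proves \eqref{dom}.

We next show by induction on $p\le n$ that, for $\varphi\in\Bb(E)$ and a constant independent of $\varphi$,
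\begin{equation}\label{poinc}
\eta_p(\varphi^2)\le C\big(d_p(\varphi)+\eta_p(|\varphi|)^2\big).
\end{equation}
The case $p=0$ is clear. With $\psi=P\varphi$, we have $\eta_{p+1}(\varphi^2)=\hat\eta_p(\Gamma\varphi)+\hat\eta_p(\psi^2)$ and $\hat\eta_p(|\psi|)\le\eta_{p+1}(|\varphi|)$. If step $p$ is flat, we apply the induction hypothesis to $\psi$. Otherwise, take $k=k_p$. By stationarity, the triangle inequality in $L^2$, \eqref{dom} and the first term of \eqref{sn},
\[
2\eta_p(\psi^2)=\Lambda_p\big((\psi(x_k)-\psi(x_0))^2\big)+2\Lambda_p\big(\psi(x_0)\psi(x_k)\big)\le\frac{k^2s_p(\psi)}{\kappa(\underline g,0,\underline g)}+2C_{p,k}\,\eta_p(|\psi|)^2.
\]
Since $\underline g\,\eta_p\le\hat\eta_p\le\bar g\,\eta_p$, this gives \eqref{poinc} at step $p+1$.

By \eqref{dfin} and \eqref{poinc} applied to $f^R$, we obtain $f\in L^2(\eta_n)$. Finally $\eta_p((g_pP_{p+1}\varphi)^2)\le\bar g\,\eta_{p+1}(\varphi^2)$, so that $V_n(f)\le V_n^{\rm mult}(f)<\infty$. \qed

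\section{Examples}\label{secex}

\paragraph{Lattice weights.}
Suppose that $g_0$ takes the values $0$ and $2$, each with probability $1/2$. This case is outside the scope of \cite{FJ}. If the weights were exactly $0$ and $2$, each surviving particle would have two offspring and the selection would add no noise. In \eqref{sn}, only consecutive survivors contribute, with $\kappa(2,0,2)=1/6$. Hence
\[
s_0(f)=\sum_{k\ge1}2^{-(k+1)}\cdot\frac16\cdot2\Var_{\hat\eta_0}(f)=\frac16\Var_{\hat\eta_0}(f).
\]
This noise comes entirely from the factor $M/S_0^M$. Although it tends to $1$, this factor shifts the cumulative weights by amounts of order $\sqrt M$.

\paragraph{The model simulated in \cite{FJ}.}
Let $\eta_0$ be uniform on $[0,1]$, $f(x)=\exp(x)$ and $g_0=f/(\mathrm e-1)$. Since $g_0>1/2$, only $k=1$ and $k=2$ contribute to \eqref{sn}. For $a,b,c>1/2$, we have $6\kappa(a,0,c)=1-(1-a)_+^3-(1-c)_+^3$ and $6\kappa(a,b,c)=(1-b)_+^3$. This gives
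\[
s_0(f)=\frac{(\mathrm e-1)^2}3\Big(\Var_{\eta_0}(g_0)-\eta_0\big((1-g_0)_+^5\big)\Big)\approx0.0793,
\]
which lies in both confidence intervals reported for this quantity in \cite[Section 7]{FJ}.

\end{document}
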